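\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\gauge}[1]{\left[\!\left[ #1 \right]\!\right]}

\begin{document}

\title[Zero Products of Three Toeplitz Operators]{Zero Products of Three Toeplitz Operators on the Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toeplitz operator, zero product problem, polydisk, Hardy space, finite rank operator, Riesz projection}
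\subjclass[2020]{Primary 47B35; Secondary 32A35, 42B05}

\begin{abstract}
Aleman and Vukoti\'c proved that a finite product of nonzero Toeplitz operators on the Hardy space of the disk is never zero. On the polydisk, Ding proved the same for two factors. In this paper, we show that Ding's theorem is sharp: in five or more variables, there are three nonzero Toeplitz operators with bounded symbols whose product is zero. In five variables, we also show that products of three Toeplitz operators can have any finite rank and can approximate any compact operator in norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2(\D^d)$ be the Hardy space of the polydisk, viewed as the subspace of $L^2(\T^d)$ spanned by the monomials with nonnegative exponents, and let $P$ be the orthogonal projection onto it. Each $f \in L^\infty(\T^d)$ defines a \emph{Toeplitz operator}
\[
T_f h := P(fh), \qquad h \in H^2(\D^d),
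\]
and $T_f = 0$ only when $f=0$ almost everywhere. The \emph{zero product problem} asks whether $T_{f_1} \cdots T_{f_n} = 0$ forces one of the symbols $f_j$ to vanish.

In one variable, the answer is yes. Brown--Halmos \cite{bh64} treated two factors, Axler three, Guo \cite{guo96} five, and Gu \cite{gu00} six. Aleman--Vukoti\'c \cite{av09} then proved the result for every $n$ using vector valued nearly invariant subspaces. See the introduction of \cite{wz26} for this history and for the parallel problem on Bergman spaces.

Much less is available on the polydisk, where the shifts no longer have finite defect. The basic result concerns two factors.

\begin{thm}\label{thm:ding} \emph{(Ding \cite{ding03}).} Let $f,g \in L^\infty(\T^d)$. If $T_fT_g$ has finite rank on $H^2(\D^d)$, then $f=0$ or $g=0$.
\end{thm}

Sums of products of two Toeplitz operators on the polydisk are studied by Yu in \cite{yu17}. On Fock spaces, nontrivial zero products were found by Bauer--Le \cite{bl11}, and Qin \cite{qin26} recently found one with two bounded symbols in two or more variables. We have not found a resolution of the problem for three factors on $H^2(\D^d)$ in the literature.

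The goal of this paper is to show that three factors can already multiply to zero. By Theorem \ref{thm:ding}, no smaller number is possible in any dimension.

\begin{theorem*}[\ref{thm:zero}] Let $d \ge 5$. There are nonzero $f,m,g \in L^\infty(\T^d)$ such that
\[
T_f T_m T_g = 0 \quad \text{on } H^2(\D^d).
\]
\end{theorem*}

The finite rank part of Theorem \ref{thm:ding} also breaks down at three factors.

\begin{theorem*}[\ref{thm:rank}] For every integer $r \ge 0$, there is a product of three nonzero Toeplitz operators on $H^2(\D^5)$ with rank exactly $r$. Moreover, the finite rank products of three Toeplitz operators are norm dense in the compact operators on $H^2(\D^5)$.
\end{theorem*}

Our construction needs five variables, and we make no claim about three factors when $2 \le d \le 4$.

We now describe the proof. Write the points of $\T^5$ as $(z,w) \in \T^2 \times \T^3$. In Section \ref{sect:kernels}, we separate the supports of $f$ and $m$ in each $z$ coordinate and the supports of $m$ and $g$ in each $w$ coordinate. Then $T_fT_mT_g$ is an integral operator whose kernel is a rapidly convergent sum of rank one terms.

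In Section \ref{sect:corrections}, we show how to add a prescribed small rank one term to this kernel, up to a much smaller error. To do so, we add a high frequency wave to $m$. We then alter $f$ and $g$ so that they act almost as before on the earlier terms, but convert the new wave into the prescribed term. In Section \ref{sect:general}, we repeat this step to cancel the errors. The symbols converge boundedly in $L^2$, and the limiting product is exactly the desired operator. Section \ref{sect:applications} contains the two theorems above and some questions. Section \ref{sect:appendix} is an appendix containing a one variable estimate.

The use of high frequencies lying outside the positive orthant goes back to Rudin's constructions on the polydisk \cite[Chapter 2]{rud69}; see also Range \cite{ran72}. The general plan of removing an error through successively faster oscillations is familiar from Nash \cite{nash54}. Our proofs are self-contained, and Theorem \ref{thm:ding} is needed only to see that the number three is optimal.

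\section*{List of Symbols}

\begin{center}
\begin{tabular}{ll}
$I_\theta$, $I$, $\Omega$ & Arcs centered at $1$, and the cube $\Omega = I^3$ \\
$\Sigma_k$, $U_\ell$ & A rotation invariant set in $\T^k$ and its open cover \\
$\Pi$ & The operator $u \mapsto P(\one_{\Sigma_k} u)$ \\
$\mcX$, $\mcY$ & Ranges of $\Pi$ in two and three variables \\
$\gauge{E}_K$ & Gauge of a kernel $E$ \\
$X(E,K)$ & Operator with kernel $E$ \\
$\mcC = (K,a,b,M)$, $E_{\mcC}$ & A configuration and its kernel \\
$\kappa_\zeta$, $\mu_\omega$ & Cauchy kernel and cut off Cauchy kernel \\
$A$, $B$, $G$ & Functions of the fast variables
\end{tabular}
\end{center}

\tableofcontents

\section{Kernels of Triple Products}\label{sect:kernels}

\subsection{Notation and Quotient Norms}

All integrals over tori are taken with respect to normalized Lebesgue measure, and $|S|$ denotes the measure of a set $S$. The letter $P$ denotes the Riesz projection on whichever torus is under discussion, and $P_\ell$ denotes the Riesz projection in the $\ell$-th variable alone. We write $\|u\|_W := \sum |\hat u(n)|$ for the Wiener norm. It is submultiplicative, and it dominates $\|Pu\|_\infty$ and $\|P_\ell u\|_\infty$. For $n \in \ZZ^k$, set $\deg n := n_1 + \dots + n_k$.

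Let $I_\theta := \{e^{i\tau} : |\tau| \le \theta\}$. Fix $\chi \in C^\infty(\T)$ with
\[
0 \le \chi \le 1, \qquad \chi = 0 \text{ on } I_{\pi/16}, \qquad \chi = 1 \text{ off } I_{\pi/8}.
\]
Since $\chi$ is real, $2\operatorname{Re} P\chi = \chi + \hat\chi(0) \ge 7/8$. In particular,
\begin{equation}\label{eqn:Pchi}
|P\chi| \ge 1/3 \quad \text{on } \T.
\end{equation}
For $k=2,3$ and $1 \le \ell \le k$, define
\[
\begin{aligned}
\Sigma_k &:= \{ z \in \T^k : z_i \bar z_j \notin I_{\pi/2} \text{ for all } i \ne j \}, \\
U_\ell &:= \{ z \in \T^k : z_j \notin I_{\pi/8} \text{ for all } j \ne \ell \}.
\end{aligned}
\]
The set $\Sigma_k$ is open, nonempty, and invariant under $z \mapsto \bar z$ and $z \mapsto e^{i\tau}z$. A point of $\overline{\Sigma}_k$ has at most one coordinate in $I_{\pi/8}$, so the open sets $U_1, \dots, U_k$ cover $\overline{\Sigma}_k$.

\begin{defn} Let $\Lambda$ be a compact metric space of parameters and let $k \in \{2,3\}$. For $u \in C(\Lambda \times \T^k)$, define $\Pi u : \Lambda \to H^2(\D^k)$ by
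\[
(\Pi u)(\xi) := P\big(\one_{\Sigma_k} u(\xi, \cdot)\big).
\]
We give the range of $\Pi$ the quotient norm
\[
\|\Pi u\| := \inf \{ \|u'\|_\infty : u' \in C(\Lambda \times \T^k),\ \Pi u' = \Pi u \}.
\]
We say $u$ has \emph{type $\ell$} if it vanishes outside $\Lambda \times U_\ell$.
\end{defn}

The quotient norm dominates $\sup_\xi \|(\Pi u)(\xi)\|_2$, and multiplication by $\beta \in C(\Lambda)$ has norm at most $\|\beta\|_\infty$. A partition of unity on $\overline{\Sigma}_k$ gives
\begin{equation}\label{eqn:types}
\Pi u = \Pi u_1 + \dots + \Pi u_k, \qquad u_\ell \text{ of type } \ell, \quad \|u_\ell\|_\infty \le \|u\|_\infty.
\end{equation}

\begin{rem}\label{rem:poly} \textbf{Homogeneous Polynomials.} Let $\mathcal{P}_j$ be the space of analytic polynomials on $\T^k$ that are homogeneous of degree $j$, with $\mathcal{P}_j = \{0\}$ for $j<0$. Since $\Sigma_k$ is rotation invariant,
\[
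P(\one_{\Sigma_k} z^n) \in \mathcal{P}_{\deg n} \qquad \forall \ n \in \ZZ^k.
\]
The map $p \mapsto P(\one_{\Sigma_k} p)$ is positive definite on the finite dimensional space $\mathcal{P}_j$, because $\int_{\Sigma_k} |p|^2 > 0$ for $p \neq 0$. It is therefore invertible. In particular, the range of $\Pi$ contains $\beta(\xi) p$ for every $\beta \in C(\Lambda)$ and every analytic polynomial $p$.
\end{rem}

Next we fix the remaining constants. Set
\[
q := 1/11.
\]
Choose $\vartheta \in C^\infty(\T)$ equal to $t/(1-t)$ on the support of $\chi$. For $\nu \in \ZZ_+^3$ and $w \in \T^3$, define
\[
\mu^{(\nu)}(w) := \prod_{j=1}^3 \chi(w_j) \vartheta(w_j)^{\nu_j}, \qquad \rho(w) := \prod_{j=1}^3 (1-w_j)\chi(w_j).
\]
Since $\|\mu^{(\nu)}\|_W \le \|\chi\|_W^3 \|\vartheta\|_W^{\deg \nu}$, we can fix $0 < \theta < \pi/32$ so small that $\theta \|\vartheta\|_W < 1$ and
\begin{equation}\label{eqn:theta}
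\sum_{\nu \ne 0} \big( 3\, \theta^{\deg \nu} \|\mu^{(\nu)}\|_W \big)^q \le \frac{1}{100}.
\end{equation}
Set $I := I_\theta$ and $\Omega := I^3$. For $\omega \in \Omega$ we have $|\bar\omega_j - 1| \le \theta$. Summing a geometric series in each variable gives
\begin{equation}\label{eqn:mu}
\mu_\omega(w) := \frac{\rho(w)}{\prod_{j} (1-\bar\omega_j w_j)} = \sum_{\nu \in \ZZ_+^3} (\bar\omega - 1)^\nu \mu^{(\nu)}(w),
\end{equation}
where $(\bar\omega-1)^\nu := \prod_j (\bar\omega_j-1)^{\nu_j}$ and the series converges in the Wiener norm.

Finally, let $\mcX$ be the range of $\Pi$ when $k=2$ and $\Lambda = \Omega$, and let $\mcY$ be the range of $\Pi$ when $k=3$ and $\Lambda = \T^2$. From now on, $z, \zeta$ lie in $\T^2$ and $w,\omega$ lie in $\T^3$. Thus an element of $\mcX$ is a function of $z$ depending on the parameter $\omega$, and an element of $\mcY$ is a function of $w$ depending on the parameter $\zeta$.

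\subsection{Kernels and Their Gauge}

\begin{defn} Let $K \subseteq I$ be compact. A \emph{kernel over $K$} is a bounded measurable function
\[
E : K^2 \times \Omega \to H^2(\D^2) \otimes H^2(\D^3).
\]
It defines an operator $X(E,K)$ on $H^2(\D^5)$ by
\begin{multline}\label{eqn:X}
\ip{X(E,K)h}{h'} \\ := \int_{K^2} \int_\Omega \int_{\T^5} E(\zeta,\omega)(z,w) \, h(\bar z, \omega) \, \overline{h'(\zeta,w)} \ dz\, dw\, d\omega\, d\zeta.
\end{multline}
For $x \in \mcX$ and $y \in \mcY$, let $x \otimes y$ denote the kernel $x(\omega) \otimes y(\zeta)$. The \emph{gauge} of $E$ is
\[
\gauge{E}_K := \inf \Big\{ \sum_r \big( \|x_r\| \, \|y_r\| \big)^q : E = \sum_r x_r \otimes y_r \text{ on } K^2 \times \Omega \Big\},
\]
where the sums are countable, $x_r \in \mcX$, and $y_r \in \mcY$.
\end{defn}

The gauge is subadditive, satisfies $\gauge{\tau E}_K = |\tau|^q \gauge{E}_K$, and does not increase when $K$ shrinks. Since $q \le 1$, the Cauchy--Schwarz inequality gives
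\begin{equation}\label{eqn:normX}
\|X(E,K)\| \le \Big( \int_{K^2} \int_\Omega \|E(\zeta,\omega)\|_2^2 \, d\omega \, d\zeta \Big)^{1/2} \le \gauge{E}_K^{1/q}.
\end{equation}

\subsection{Configurations}

We now describe the symbols that occur at each finite stage of the construction.

\begin{defn} Let $K \subseteq I$ be compact and invariant under complex conjugation. A function $\varphi \in C^\infty(\T^2)$ is \emph{$K$-admissible} if it vanishes on a neighborhood of $(K \times \T) \cup (\T \times K)$. A \emph{configuration} $\mcC = (K,a,b,M)$ consists of such a set $K$, functions
\[
a \in C(\Omega \times \T^2), \qquad b \in C(\T^2 \times \T^3),
\]
and a finite sum $M(z,w) = \sum_r \varphi_r(z) \psi_r(w)$, with each $\varphi_r$ $K$-admissible and each $\psi_r \in C^\infty(\T^3)$. The \emph{symbols} of $\mcC$ are
\begin{equation}\label{eqn:symbols}
\begin{aligned}
f(z,w) &:= \one_{K^2}(z) \, \one_{\Sigma_3}(w) \, b(z,w), \\
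m(z,w) &:= M(\bar z, w) \, \rho(w), \\
g(z,w) &:= \one_{\Sigma_2}(z) \, \one_\Omega(w) \, a(w, \bar z).
\end{aligned}
\end{equation}
Write $\kappa_\zeta(z) := (1-\zeta_1 z_1)^{-1}(1-\zeta_2 z_2)^{-1}$. The \emph{kernel} of $\mcC$ is
\[
E_{\mcC}(\zeta,\omega) := \sum_r \Pi\big( a P(\varphi_r \kappa_\zeta) \big)(\omega) \otimes \Pi \big( b P(\psi_r \mu_\omega) \big)(\zeta).
\]
\end{defn}

\begin{lem}\label{lem:model} If $f,m,g$ are the symbols of $\mcC$, then $T_fT_mT_g = X(E_{\mcC},K)$.
\end{lem}

\begin{proof} By linearity, assume $M = \varphi(z)\psi(w)$. For analytic polynomials $h,h'$,
\[
\ip{T_fT_mT_g h}{h'} = \int_{\T^5} m \cdot P(gh) \cdot \overline{P(\bar f h')}.
\]
Off the support of a function of one variable, its Riesz projection is given by the Cauchy integral. On the support of $m$, each $w_j$ stays away from $I$ and each $z_j$ stays away from $K$. On that support, we therefore have
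\[
P(gh)(z,w) = \int_\Omega \frac{u_\omega(z) \, d\omega}{\prod_j (1-\bar\omega_j w_j)}, \qquad
\overline{P(\bar f h')(z,w)} = \int_{K^2} \kappa_\zeta(\bar z) \, \overline{v_\zeta(w)} \, d\zeta,
\]
where $u_\omega := P\big( (gh)(\cdot,\omega) \big)$ and $v_\zeta := P\big( (\bar f h')(\zeta, \cdot) \big)$. Using Fubini's theorem and replacing $z$ with $\bar z$, we obtain
\[
\ip{T_fT_mT_g h}{h'} = \int_{K^2} \int_\Omega \Big( \int_{\T^2} (\varphi \kappa_\zeta)(z) \, u_\omega(\bar z) \, dz \Big) \ip{\psi \mu_\omega}{v_\zeta} \, d\omega \, d\zeta.
\]
The projection $P$ is symmetric for the bilinear form $\int u(z) u'(\bar z) \, dz = \sum \hat u(n) \widehat{u'}(n)$, and $h(\cdot,\omega)$ is analytic. Hence
\[
\begin{aligned}
\int_{\T^2} (\varphi \kappa_\zeta)(z) \, u_\omega(\bar z) \, dz &= \int_{\T^2} P(\varphi\kappa_\zeta)(z) \, \one_{\Sigma_2}(z) \, a(\omega,z) \, h(\bar z, \omega) \, dz \\
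&= \int_{\T^2} \Pi\big( aP(\varphi \kappa_\zeta) \big)(\omega)(z) \, h(\bar z, \omega) \, dz.
\end{aligned}
\]
Likewise, $\ip{\psi\mu_\omega}{v_\zeta} = \ip{\Pi( bP(\psi\mu_\omega))(\zeta)}{h'(\zeta,\cdot)}$. Comparing with \eqref{eqn:X} finishes the proof.
\end{proof}

\begin{rem}\label{rem:dct} \textbf{Expansions and Limits.} Let $\varphi$ be $K$-admissible. Choose $\eta \in C^\infty(\T)$ equal to $1$ on $K$ and supported sufficiently close to $K$. Then $\eta(\zeta_1)\eta(\zeta_2)\varphi(z)\kappa_\zeta(z)$ is a smooth function on $\T^4$. Its Fourier expansion in $\zeta$ gives
\[
\varphi \kappa_\zeta = \sum_{n \in \ZZ^2} \zeta^n \varphi^{(n)} \quad \text{for } \zeta \in K^2, \qquad \sum_n \|\varphi^{(n)}\|_W^q < \infty.
\]
By \eqref{eqn:mu}, the contribution of a term $\varphi(z) \psi(w)$ to $E_\mcC$ is then
\begin{equation}\label{eqn:expansion}
\sum_{n,\nu} \big( (\bar\omega-1)^\nu x_n \big) \otimes \big( \zeta^n y_\nu \big),
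\end{equation}
with $x_n = \Pi(aP\varphi^{(n)}) \in \mcX$ and $y_\nu = \Pi(bP(\psi\mu^{(\nu)})) \in \mcY$. These vectors satisfy
\begin{equation}\label{eqn:dominate}
\|x_n\| \le C \|\varphi^{(n)}\|_W, \qquad \|y_\nu\| \le C \|\mu^{(\nu)}\|_W
\end{equation}
with $C = \max(\|a\|_\infty, \|b\|_\infty \|\psi\|_W)$. So \eqref{eqn:theta} shows that $\gauge{E_\mcC}_K < \infty$.

Now suppose $x_n$ and $y_\nu$ depend on an integer $N$, satisfy \eqref{eqn:dominate} with $C$ independent of $N$, and converge in $\mcX$ and $\mcY$ as $N \to \infty$. Dominated convergence for series shows that the kernels \eqref{eqn:expansion} converge in gauge to the corresponding expression in the limits.
\end{rem}

\section{Constructing Corrections}\label{sect:corrections}

Throughout this section, $0 < \delta \le 1/20$ and $\lambda := 1-\delta^2$. All limits are taken as $N \to \infty$ with the other data fixed.

\subsection{Fast Variables}

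Fix $k \in \{2,3\}$, a parameter space $\Lambda$, and two different indices $i,j \le k$. In this subsection only, $z$ denotes a point of $\T^k$. Given a function $F(s,t)$ on $\T^2$, write
\[
F_N(z) := F(z_i^N, z_j^N).
\]
Call $F$ \emph{negligible} if $\|F\|_W < \infty$ and its Fourier coefficients are supported in $\{ n \in \ZZ^2 : n \ne 0, \ \deg n \le 0 \}$. The next lemma gives convergence in the quotient norm. This is what will allow us to correct the resulting errors without leaving $\Sigma_k$.

\begin{lem}\label{lem:negligible} If $F$ is negligible and $u \in C(\Lambda \times \T^k)$, then $\|\Pi(uF_N)\| \to 0$.
\end{lem}

\begin{proof} We have $\|\Pi(uF_N)\| \le \|u\|_\infty \|F\|_W$. By linearity and the Stone--Weierstrass theorem, we may thus assume that $F$ is a monomial and $u = \beta(\xi) z^n$. Then $uF_N = \beta z^{n+N\nu}$ for some nonzero $\nu \in \ZZ^k$ with $\deg \nu \le 0$.

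If $\deg \nu < 0$, then Remark \ref{rem:poly} shows that $\Pi(uF_N) = 0$ for large $N$. If $\deg \nu = 0$, then the polynomials $P(\one_{\Sigma_k} z^{n+N\nu})$ lie in the fixed finite dimensional space $\mathcal{P}_{\deg n}$. Their coefficients tend to zero by the Riemann--Lebesgue lemma. By Remark \ref{rem:poly}, they equal $P(\one_{\Sigma_k} p_N)$ for some $p_N \in \mathcal{P}_{\deg n}$ with $\|p_N\|_\infty \to 0$. Thus $\|\Pi(uF_N)\| \le \|\beta\|_\infty \|p_N\|_\infty \to 0$.
\end{proof}

Set $\gamma(t) := t/(1-\lambda t)^2$ and define the following functions on $\T^2$:
\[
G(s,t) := s \gamma(t), \qquad A(s,t) := \left( \frac{\lambda - \bar t}{\lambda (1-\lambda \bar t)} \right)^2, \qquad B(s,t) := \frac{1}{G(s,t)}.
\]
The function $A$ is a power series in $\bar t$ with constant term $1$. Since $\lambda - \bar t = -\bar t(1-\lambda t)$, we also have
\[
AG = \frac{s \bar t}{\lambda^2 (1-\lambda \bar t)^2}, \qquad B = \bar s \bar t - 2\lambda \bar s + \lambda^2 \bar s t.
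\]
Therefore,
\begin{equation}\label{eqn:algebra}
A-1, \ B, \text{ and } AG \text{ are negligible, while } BG = 1.
\end{equation}
Observe also that $\|G\|_W = \delta^{-4}$ and $|B| \le 4$, and that
\[
|A| = \lambda^{-2} \le 1 + 3\delta^2, \qquad \|A-1\|_2^2 = \lambda^{-4} - 1 \le 9\delta^2.
\]

\begin{lem}\label{lem:switch} Let $c,u \in C(\Lambda \times \T^k)$ with $\|c\|_\infty \le 3$ and $\|u\|_\infty \le 1$. Define
\[
c^N := cA_N + \delta u B_N.
\]
Then
\begin{equation}\label{eqn:cost}
\|c^N\|_\infty \le \|c\|_\infty + 5\delta, \qquad \sup_{\xi \in \Lambda} \|(c^N - c)(\xi,\cdot)\|_2 \le 13\delta.
\end{equation}
Moreover, for every $v \in C(\T^k)$, we have the following limits in the quotient norm:
\begin{equation}\label{eqn:switch}
\Pi(c^N v) \to \Pi(cv), \qquad \Pi(c^N G_N v) \to \delta\, \Pi(uv).
\end{equation}
\end{lem}

\begin{proof} The estimates \eqref{eqn:cost} follow from the bounds on $A$ and $B$. For \eqref{eqn:switch}, write
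\[
c^N v = cv + cv(A-1)_N + \delta uv B_N, \qquad c^N G_N v = \delta uv + cv(AG)_N,
\]
and apply \eqref{eqn:algebra} and Lemma \ref{lem:negligible}.
\end{proof}

\subsection{Corrections in the Variables $w$}

Here two of the three coordinates carry the wave $G_N$. The remaining coordinate is left to the Riesz projection.

\begin{prop}\label{prop:w} Let $\mcC = (K,a,b,M)$ be a configuration with $\|b\|_\infty \le 3$. Let $\varphi$ be $K$-admissible, let $y \in C(\T^2 \times \T^3)$ satisfy $\|y\|_\infty \le 1$, and let $\{i,j,\ell\} = \{1,2,3\}$. Using the fast variables $(w_i^N, w_j^N)$, define
\[
b^N := bA_N + \delta y B_N, \qquad \mcC^N := \big( K, \ a, \ b^N, \ M + \varphi(z) G_N(w) \big).
\]
Then $E_{\mcC^N} - E_\mcC$ converges in gauge to the kernel
\[
\delta \ \Pi\big( aP(\varphi\kappa_\zeta) \big)(\omega) \otimes \Pi\big( y P_\ell \mu_\omega \big)(\zeta).
\]
\end{prop}

\begin{proof} First consider the terms already present in $M$. By the first limit in \eqref{eqn:switch} and Remark \ref{rem:dct}, replacing $b$ with $b^N$ changes their contribution by a kernel whose gauge tends to zero.

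Now consider the new term. The function $G_N$ does not depend on $w_\ell$, and each of its monomials has degree at least $N$ in both $w_i$ and $w_j$. Hence
\[
\big\| P(G_N \mu^{(\nu)}) - G_N P_\ell \mu^{(\nu)} \big\|_\infty \le \|G\|_W \sum_{\min(n_i,n_j) < -N} \big| \widehat{\mu^{(\nu)}}(n) \big| \to 0.
\]
The second limit in \eqref{eqn:switch} then gives
\[
\Pi\big( b^N P(G_N \mu^{(\nu)}) \big) \to \delta \, \Pi\big( y P_\ell \mu^{(\nu)} \big) \quad \text{in } \mcY.
\]
The left side has norm at most $4\delta^{-4} \|\mu^{(\nu)}\|_W$ for every $N$. So Remark \ref{rem:dct} applies again and gives the stated limit.
\end{proof}

\subsection{Corrections in the Variables $z$}

With only two coordinates, the wave $G_N$ must reach points where one of its variables lies in $I$. We arrange this by replacing $\gamma$ with a function supported on a short arc and removing a small part of $K$. By Lemma \ref{lem:local} in the appendix, there are an absolute constant $C_0$ and a function $\gamma_\delta \in C^\infty(\T)$ supported in $I_\delta$ such that
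\begin{equation}\label{eqn:local}
\|\gamma_\delta\|_\infty \le C_0 \delta^{-4}, \qquad \|P\gamma_\delta - \gamma\|_\infty \le C_0 \delta^2.
\end{equation}

\begin{prop}\label{prop:z} Let $\mcC = (K,a,b,M)$ be a configuration with $\|a\|_\infty \le 2$. Let $\{i,j\} = \{1,2\}$, and let $x \in C(\Omega \times \T^2)$ have type $j$ and satisfy $\|x\|_\infty \le 1$. Using the fast variables $(z_i^N,z_j^N)$, define
\[
\begin{gathered}
a^N := aA_N + \delta x B_N, \qquad \varphi^N(z) := \chi(z_i) \, z_i^N \, \gamma_\delta(z_j^N), \\
K_N := \{ t \in K : t^N \text{ is not in the interior of } I_{2\delta} \}.
\end{gathered}
\]
Then $\mcC^N := (K_N, a^N, b, M)$ is a configuration, and the following hold:
\begin{itemize}
\item[$(i)$] $|K \setminus K_N| \le \delta$. The function $\varphi^N$ is $K_N$-admissible, is bounded by $C_0\delta^{-4}$, and is supported on a set of measure at most $\delta$.
\item[$(ii)$] $\gauge{E_{\mcC^N} - E_\mcC}_{K_N} \to 0$.
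\item[$(iii)$] $\| \Pi(a^N P\varphi^N) - \delta \, \Pi x \| \le 4C_0 \delta^2$ for all large $N$.
\end{itemize}
\end{prop}

\begin{proof} The set $K_N \subseteq K$ is compact and invariant under conjugation, so $\mcC^N$ is a configuration. The factor $\chi(z_i)$ vanishes for $z_i$ near $I$, and the factor $\gamma_\delta(z_j^N)$ vanishes for $z_j$ near $K_N$. Since $t \mapsto t^N$ preserves measure and $|I_{2\delta}| \le \delta$, this gives $(i)$.

Part $(ii)$ follows from the first limit in \eqref{eqn:switch} and Remark \ref{rem:dct}, applied over $K$ and then restricted to $K_N$.

For $(iii)$, observe that
\[
P\varphi^N = P\big(\chi(z_i) z_i^N\big) \cdot (P\gamma_\delta)(z_j^N),
\]
and that the first factor differs from $\chi(z_i)z_i^N$ by a function tending uniformly to zero. By \eqref{eqn:local},
\[
P\varphi^N = \chi(z_i) G_N + e^N, \qquad \limsup \|e^N\|_\infty \le C_0\delta^2.
\]
Since $x$ has type $j$, we have $x \chi(z_i) = x$. So the second limit in \eqref{eqn:switch} gives $\Pi(a^N G_N \chi(z_i)) \to \delta \, \Pi x$. Finally, $\|\Pi(a^N e^N)\| \le 3\|e^N\|_\infty$ by \eqref{eqn:cost}.
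\end{proof}

\subsection{Adding a Rank One Term}

Fix $0 < \delta_0 \le 1/20$ with $(4C_0\delta_0)^q \le 1/100$. The two kinds of correction combine as follows.

\begin{thm}\label{thm:step} Let $\mcC = (K,a,b,M)$ be a configuration with $\|a\|_\infty, \|b\|_\infty \le 2$, and let $0 < \delta \le \delta_0$. Let $x \in C(\Omega \times \T^2)$ and $y \in C(\T^2 \times \T^3)$ each have some type and be bounded by $1$. Then there is a configuration $\mcC' = (K',a',b',M')$ with $K' \subseteq K$ such that
\begin{equation}\label{eqn:step}
\gauge{E_{\mcC'} - E_\mcC - \delta^{11} \, \Pi x \otimes \Pi y}_{K'} \le \frac{\delta}{25}
\end{equation}
and the following hold:
\begin{itemize}
\item[$(i)$] $|K \setminus K'| \le \delta$.
\item[$(ii)$] $\|a'\|_\infty \le \|a\|_\infty + 20\delta$ and $\sup_\omega \|(a'-a)(\omega,\cdot)\|_2 \le 52\delta$. The analogous estimates hold for $b'$ and $b$.
\item[$(iii)$] $\|M'-M\|_\infty \le 12C_0\delta$, and $M' = M$ off a set of measure at most $\delta$.
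\end{itemize}
\end{thm}

\begin{proof} We apply Proposition \ref{prop:z} once and then Proposition \ref{prop:w} four times. In each application, we choose $N$ after all earlier choices have been made. We take it so large that the kernel is within $\delta/500$ in gauge of the limit in that proposition.

Applying Proposition \ref{prop:z} to $x$ produces $K'$, $a'$, and $\varphi^N$, where $N$ is also large enough for part $(iii)$ of that proposition. Set $\varphi := 3\delta^9 \varphi^N$. Then $\varphi$ is $K'$-admissible, $\|\varphi\|_\infty \le 3C_0\delta^5$, and
\begin{equation}\label{eqn:zside}
\Pi(a'P\varphi) = 3\delta^{10} (\Pi x + e), \qquad e \in \mcX, \quad \|e\| \le 4C_0\delta.
\end{equation}

Say $y$ has type $\ell$, and set
\[
\tilde y(\zeta,w) := \frac{y(\zeta,w)}{3 (P\chi)(w_\ell)}.
\]
By \eqref{eqn:Pchi}, $\tilde y$ is continuous and bounded by $1$. Since $P_\ell \mu^{(0)} = (P\chi)(w_\ell)$ on $U_\ell$,
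\begin{equation}\label{eqn:wside}
3 \tilde y P_\ell \mu^{(0)} = y.
\end{equation}
For the four multi-indices $\epsilon \in \{0,1\}^2$ in turn, apply Proposition \ref{prop:w} with this $\ell$, the admissible function $z^\epsilon \varphi$, and the function $(-\zeta)^\epsilon \tilde y$. By \eqref{eqn:cost}, the successive functions $b$ remain bounded by $2 + 20\delta \le 3$. These four steps leave $K'$ and $a'$ unchanged. Call the resulting configuration $\mcC'$.

Properties $(i)$ and $(ii)$ follow from Proposition \ref{prop:z} and \eqref{eqn:cost}. Each of the four terms added to $M$ is bounded by $3C_0\delta^5 \cdot \delta^{-4}$ and vanishes where $\varphi(z) = 0$. This proves $(iii)$.

Up to a kernel of gauge at most $\delta/100$, the difference $E_{\mcC'} - E_\mcC$ equals
\[
D(\zeta,\omega) := \delta \sum_{\epsilon \in \{0,1\}^2} (-\zeta)^\epsilon \ \Pi\big( a' P(z^\epsilon \varphi \kappa_\zeta) \big)(\omega) \otimes \Pi\big( \tilde y P_\ell \mu_\omega \big)(\zeta).
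\]
The sum over $\epsilon$ removes the Cauchy kernel, because
\[
\sum_{\epsilon \in \{0,1\}^2} (-\zeta)^\epsilon z^\epsilon = (1-\zeta_1z_1)(1-\zeta_2z_2).
\]
Using \eqref{eqn:zside}, \eqref{eqn:mu}, and \eqref{eqn:wside}, we conclude that
\[
D = \delta^{11} (\Pi x + e) \otimes \Pi y + \delta^{11} \sum_{\nu \ne 0} \big( (\bar\omega-1)^\nu (\Pi x + e) \big) \otimes \Pi\big( 3\tilde y P_\ell \mu^{(\nu)} \big).
\]
Now $\|\Pi x + e\| \le 2$ and $(\delta^{11})^q = \delta$. So \eqref{eqn:theta} and the choice of $\delta_0$ give
\[
\gauge{D - \delta^{11} \, \Pi x \otimes \Pi y}_{K'} \le \delta \left( (4C_0\delta)^q + \frac{2^q}{100} \right) \le \frac{3\delta}{100},
\]
and \eqref{eqn:step} follows.
\end{proof}

\section{General Kernels}\label{sect:general}

Iterating Theorem \ref{thm:step} realizes every kernel of finite gauge exactly, after an arbitrarily small set is removed from $I$.

\begin{thm}\label{thm:general} Let $F$ be a kernel over $I$ with $\gauge{F}_I < \infty$, and let $\varepsilon > 0$. Then there are a compact set $K \subseteq I$ with $|I \setminus K| < \varepsilon$ and nonzero functions $f,m,g \in L^\infty(\T^5)$ such that
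\[
T_fT_mT_g = X(F,K).
\]
\end{thm}

\begin{proof} Choose $\varepsilon_0 > 0$ so small that $\Delta := 12\varepsilon_0$ satisfies
\begin{equation}\label{eqn:Delta}
\Delta < \min\big( \varepsilon, \ \delta_0, \ |I| \big), \qquad 52\Delta < \min\big( |\Sigma_2|^{1/2}, \ |\Sigma_3|^{1/2} \big).
\end{equation}
Set $\varepsilon_n := 2^{-n}\varepsilon_0$. For $\tau > 0$, consider the configuration
\[
\mcC_0 := (I, 1, 1, M_0), \qquad M_0(z,w) := \tau \chi(z_1)\chi(z_2).
\]
Its kernel is $\tau$ times a fixed kernel, which has finite gauge by Remark \ref{rem:dct}. We may therefore fix $\tau > 0$ with $\gauge{\tau F - E_{\mcC_0}}_I < \varepsilon_0$. We divide the rest of the argument into three claims.

\medskip
\textbf{Claim 1: There are configurations $\mcC_n = (K_n,a_n,b_n,M_n)$ with}
\[
\gauge{\tau F - E_{\mcC_n}}_{K_n} < \varepsilon_n.
\]
Here $\mcC_{n+1}$ is obtained from $\mcC_n$ by finitely many applications of Theorem \ref{thm:step}, whose parameters $\delta$ sum to at most $6\varepsilon_n$.

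\medskip
Suppose $\mcC_0, \dots, \mcC_n$ have been constructed. By the definitions of the gauge and the quotient norms, we can write
\[
\tau F - E_{\mcC_n} = \sum_r \delta_r^{11} \, \Pi x_r \otimes \Pi y_r \quad \text{over } K_n, \qquad \sum_r \delta_r < \varepsilon_n,
\]
with $\delta_r > 0$ and continuous functions $x_r, y_r$ bounded by $1$. Keep finitely many of these terms, so that the discarded $\delta_r$ sum to less than $\varepsilon_n/4$. By \eqref{eqn:types}, each retained term is a sum of six terms $\delta_r^{11} \, \Pi x \otimes \Pi y$ in which $x$ and $y$ each have a type and are bounded by $1$. Apply Theorem \ref{thm:step} to these terms one at a time.

The parameters used at this stage sum to at most $6\varepsilon_n$. So all parameters used up to this point sum to at most $\Delta < \delta_0$. In particular, the functions $a$ and $b$ stay bounded by $1 + 20\Delta \le 2$, and the hypotheses of Theorem \ref{thm:step} hold at every application. By \eqref{eqn:step}, the resulting configuration satisfies
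\[
\gauge{\tau F - E_{\mcC_{n+1}}}_{K_{n+1}} \le \frac{6\varepsilon_n}{25} + \frac{\varepsilon_n}{4} < \varepsilon_{n+1}.
\]

\medskip
\textbf{Claim 2: The symbols of $\mcC_n$ converge to functions $f,m,g \in L^\infty(\T^5)$ with $T_fT_mT_g = \tau X(F,K)$, where $K := \bigcap K_n$.}

\medskip
Theorem \ref{thm:step} shows that $|I \setminus K| \le \Delta$. It also shows that $a_n$ and $b_n$ are bounded by $2$ and converge in $L^2$, and that $M_n$ converges uniformly. So the symbols $f_n, m_n, g_n$ given by \eqref{eqn:symbols} are uniformly bounded and converge in $L^2(\T^5)$ to bounded functions $f,m,g$.

Bounded convergence in measure of symbols implies strong convergence of their Toeplitz operators. Hence $T_{f_n}T_{m_n}T_{g_n} \to T_fT_mT_g$ strongly. On the other hand, Lemma \ref{lem:model}, Claim 1, and \eqref{eqn:normX} give
\[
\| T_{f_n}T_{m_n}T_{g_n} - \tau X(F,K_n) \| \le \varepsilon_n^{11}.
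\]
Since $F$ is bounded and $|K_n \setminus K| \to 0$, the first inequality in \eqref{eqn:normX} shows that $X(F,K_n) \to X(F,K)$ in norm. This proves the claim.

\medskip
\textbf{Claim 3: None of $f,m,g$ is zero.}

\medskip
For all $n$ and $\zeta$, we have $\|b_n(\zeta,\cdot) - 1\|_2 \le 52\Delta$. Thus
\[
\|f_n\|_2 \ge \big( |I| - \Delta \big) \big( |\Sigma_3|^{1/2} - 52\Delta \big).
\]
In the same way, $\|g_n\|_2 \ge |\Omega|^{1/2} ( |\Sigma_2|^{1/2} - 52\Delta )$. Both lower bounds are positive by \eqref{eqn:Delta}, so $f \neq 0$ and $g \ne 0$.

By part $(iii)$ of Theorem \ref{thm:step}, $m = m_0$ off a set of measure at most $\Delta < 1/20$. The function $m_0$ is nonzero whenever none of the five coordinates lies in $I_{\pi/8}$, which happens on a set of measure $(7/8)^5 > 1/2$. So $m \ne 0$.

\medskip
Replacing $m$ with $m/\tau$ gives the theorem.
\end{proof}

\section{Applications}\label{sect:applications}

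\subsection{Zero Products}

\begin{thm}\label{thm:zero} Let $d \ge 5$. There are nonzero $f,m,g \in L^\infty(\T^d)$ such that $T_fT_mT_g = 0$ on $H^2(\D^d)$.
\end{thm}

\begin{proof} For $d=5$, apply Theorem \ref{thm:general} with $F=0$. For $d>5$, regard the same symbols as functions on $\T^d$ that depend only on the first five coordinates. Their Toeplitz operators are then the previous ones tensored with the identity on $H^2(\D^{d-5})$.
\end{proof}

Inserting factors equal to the identity and using Theorem \ref{thm:ding}, we obtain a complete answer when $d \ge 5$. The zero product property holds for $n$ factors on $H^2(\D^d)$ if and only if $n \le 2$.

\subsection{Finite Rank and Compact Operators}

\begin{thm}\label{thm:rank} For every integer $r \ge 0$, there is a product of three nonzero Toeplitz operators on $H^2(\D^5)$ with rank exactly $r$. Moreover, the finite rank products of three Toeplitz operators are norm dense in the compact operators on $H^2(\D^5)$.
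\end{thm}

\begin{proof} Consider a kernel
\begin{equation}\label{eqn:simple}
F(\zeta,\omega) = \alpha(\zeta) \overline{\beta(\omega)} \ z^n \otimes w^\nu,
\end{equation}
where $\alpha \in C(\T^2)$, $\beta \in C(\Omega)$, $n \in \ZZ_+^2$, and $\nu \in \ZZ_+^3$. It has finite gauge by Remark \ref{rem:poly}, and \eqref{eqn:X} gives
\begin{equation}\label{eqn:rankone}
X(F,K)h = \ip{h}{z^n P(\one_\Omega \beta)(w)} \ w^\nu P(\one_{K^2}\alpha)(z).
\end{equation}

For the first assertion, apply Theorem \ref{thm:general} to $F = \sum_{j=1}^r z_1^j \otimes w_1^j$ with $\varepsilon < |I|$. Then $|K|>0$, so $P\one_\Omega$ and $P\one_{K^2}$ have nonzero means. The vectors $z_1^j (P\one_\Omega)(w)$ are nonzero and mutually orthogonal, and so are the vectors $w_1^j (P\one_{K^2})(z)$. Hence $X(F,K)$ has rank $r$.

For the second assertion, suppose $h \in H^2(\D^5)$ is orthogonal to every $z^n P(\one_\Omega \beta)(w)$. Then $h$ vanishes on $\T^2 \times \Omega$. A Hardy space function that vanishes on a set of positive measure is zero, so these vectors have dense span. Likewise, the vectors $w^\nu P(\one_{I^2}\alpha)(z)$ have dense span.

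By \eqref{eqn:rankone}, the operators $X(F,I)$, with $F$ a finite sum of kernels \eqref{eqn:simple}, are therefore dense in the compact operators. For each such $F$, the operator $X(F,K)$ has finite rank and tends to $X(F,I)$ in norm as $|I \setminus K| \to 0$. Theorem \ref{thm:general} now gives the result.
\end{proof}

\begin{rem} \textbf{The Number of Variables.} The identities \eqref{eqn:algebra} use two fast variables in each group of coordinates. The third $w$ coordinate lets us reach all of $\Sigma_3$ while keeping the support of $m$ a fixed distance from $I$ in each $w_j$. There is no such fixed distance in the $z$ coordinates. We compensated for this in Theorem \ref{thm:step} by using the $w$ coordinates to cancel $\kappa_\zeta$. This argument needs a fixed distance in at least one of the two groups, which accounts for the count $2+3$.
\end{rem}

\begin{question} Can three nonzero Toeplitz operators on $H^2(\D^4)$ have product zero?
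\end{question}

In our examples $m$ is continuous, being a uniform limit of smooth functions. The outer symbols are obtained only as $L^2$ limits, since $A$ is close to $1$ in $L^2$ but not uniformly.

\begin{question} Can the symbols in Theorem \ref{thm:zero} all be chosen continuous?
\end{question}

\section{Appendix: Localizing a Reproducing Kernel}\label{sect:appendix}

Here we prove the one variable estimate \eqref{eqn:local}. The idea is that $\gamma$ reproduces derivatives at $\lambda$, so it is fixed by certain co-analytic Toeplitz operators whose symbols are very small away from $1$.

\begin{lem}\label{lem:local} There is an absolute constant $C_0$ with the following property. If $0 < \delta \le 1/20$, $\lambda = 1-\delta^2$, and $\gamma(t) = t/(1-\lambda t)^2$, then there is $\gamma_\delta \in C^\infty(\T)$ supported in $I_\delta$ with
\[
\|\gamma_\delta\|_\infty \le C_0\delta^{-4}, \qquad \|P\gamma_\delta - \gamma\|_\infty \le C_0\delta^2.
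\]
\end{lem}

\begin{proof} Below, $C$ denotes an absolute constant that may change from line to line. Define
\[
p(t) := \left( \frac{1-\lambda^2}{1-\lambda t} \right)^5, \qquad Q := 1 - (1-p)^2 = p(2-p).
\]
Then $|p| \le 32$ on $\T$, $Q(\lambda) = 1$, and $Q'(\lambda) = 0$. Since $\ip{h}{\gamma} = h'(\lambda)$ for $h \in H^2(\D)$,
\[
\ip{h}{\gamma \overline{Q}} = (hQ)'(\lambda) = h'(\lambda) = \ip{h}{\gamma}.
\]
Thus $P(\gamma\overline{Q}) = \gamma$.

Choose $\eta \in C^\infty(\T)$ supported in $I_\delta$ with $0 \le \eta \le 1$, $\eta = 1$ on $I_{\delta/2}$, and $|\eta'| \le C/\delta$. Set $\gamma_\delta := \eta \gamma \overline{Q}$. The first estimate follows from $|\gamma| \le \delta^{-4}$ and $|Q| \le C$.

Off $I_{\delta/2}$ we have $|1-\lambda t| \ge \delta/\pi - \delta^2 \ge \delta/4$, while $1-\lambda^2 \le 2\delta^2$. On this set,
\[
|Q| \le C\delta^5, \qquad |Q'| \le C\delta^4, \qquad |\gamma| \le C\delta^{-2}, \qquad |\gamma'| \le C\delta^{-3}.
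\]
So $v := (1-\eta)\gamma\overline{Q}$ satisfies $\|v\|_{C^1(\T)} \le C\delta^2$. By the Cauchy--Schwarz inequality and Parseval's identity, $\|v\|_W \le C\|v\|_{C^1(\T)}$. Therefore
\[
\|\gamma - P\gamma_\delta\|_\infty = \|Pv\|_\infty \le \|v\|_W \le C\delta^2. \qedhere
\]
\end{proof}

\end{document}
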